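\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\mfn}}
\DeclareMathOperator{\gr}{gr}
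\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\title{Eventual Nonstandard Koszulness of Veronese Subrings Is Decided at the Orbifold Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Enough positivity repairs any failure of the Koszul property for a standard graded algebra $A$. By a theorem of Backelin, the Veronese subring $A^{(e)}=\bigoplus_{j\geq0}A_{je}$ is Koszul for all $e\gg0$ \cite{Bac86}; see also \cite{ERT94}. When the generators have different degrees, one follows Herzog, Reiner, and Welker and calls an algebra \emph{nonstandard Koszul} if its associated graded ring with respect to the homogeneous maximal ideal is Koszul \cite{HRW98}. Davis, Erman, and Martinova proposed that Backelin's theorem persists in this setting.

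\begin{conjecture}\cite[Conjecture~1.5]{DM25}\label{con:DEM}
If $S$ is a positively graded polynomial ring, then $S^{(e)}$ is nonstandard Koszul for all $e\gg0$.
\end{conjecture}

Bruce disproved this for the weights $(1,4,7,9)$ and for a set of weights of positive density, and suggested that a condition on the weights, such as divisibility, might rescue it \cite{Bru26}. This leaves open what Backelin's theorem should say for a nonstandard grading. We answer that question for weighted polynomial rings, and for every graded algebra that is regular wherever the $\mathbb{G}_m$-action fails to be free. Positivity removes every global obstruction to Koszulness and no local one.

Throughout, $\KK$ is an algebraically closed field, $A$ is a finitely generated positively graded commutative $\KK$-algebra with $A_0=\KK$, and $X=\Proj A$. We call a graded ring $G=\bigoplus_{k\geq0}G_k$ \emph{relatively Koszul} if $\Tor_i^G(G_0,G_0)_k=0$ for all $k>i$; compare \cite{Pos11}. This property is preserved by flat extensions of $G_0$. For a $\ZZ/r$-graded ring $R=\bigoplus R_{[c]}$ and an integer $e$, set
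\[
\Lambda(R,e)\coloneqq\bigoplus_{j\geq0}R_{[je]}\,t^j\subset R[t]
\qquad\text{and}\qquad
G(R,e)\coloneqq\bigoplus_{k\geq0}\Lambda_+^k/\Lambda_+^{k+1},
\]
where $\Lambda_+$ is the ideal of terms with $j\geq1$. We refer to $k$ as the \emph{order}. Applying the same construction to $\bigoplus_{j\geq0}\cO_X(je)$, where $\cO_X(n)=\widetilde{A(n)}$, gives a sheaf of graded $\cO_X$-algebras $\cG^e$. We say $A$ is \emph{locally $e$-Koszul} if the stalks of $\cG^e$ are relatively Koszul.

A closed point $p\in\Spec A$ other than the vertex has stabilizer $\mu_r$, where $r$ is the greatest common divisor of the degrees of the forms not vanishing at $p$. The point is \emph{stacky} if $r>1$. If $A$ is regular at $p$, then the cotangent space at $p$ has a homogeneous basis of degrees $0,a_1,\ldots,a_m\in\ZZ/r$, where the $0$ accounts for the orbit, and $p$ has \emph{type} $\frac1r(a_1,\ldots,a_m)$. This type is \emph{$e$-Koszul} if $G(Q,e)$ is relatively Koszul, where $Q=\KK[u_1,\ldots,u_m]$ and $\deg(u_i)=a_i$. The condition involves only $r$, the $a_i$, and $e$ modulo $r$.

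\begin{theoremalpha}\label{thm:main}
Suppose $A$ is regular at its stacky points. There is an $e_0$ such that for all $e\geq e_0$ the following are equivalent:
\begin{enumerate}
\item $A^{(e)}$ is nonstandard Koszul;
\item $A$ is locally $e$-Koszul;
\item the type of every stacky point is $e$-Koszul.
\end{enumerate}
In particular, nonstandard Koszulness of $A^{(e)}$ is eventually periodic in $e$, with period dividing the least common multiple of the stabilizer orders.
\end{theoremalpha}

A standard graded algebra has no stacky points, so in that case this is Backelin's theorem, which our proof uses. For polynomial rings we obtain a corrected form of Conjecture~\ref{con:DEM}.

\begin{corollaryalpha}\label{cor:poly}
Let $S=\KK[x_1,\ldots,x_n]$ with $\deg(x_i)=w_i$. For $e\gg0$, the ring $S^{(e)}$ is nonstandard Koszul if and only if each of the $n$ types $\frac1{w_i}(w_1,\ldots,\widehat{w_i},\ldots,w_n)$ is $e$-Koszul.
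\end{corollaryalpha}

Once a type is understood, it is understood in every ring where it occurs. We use this to prove the conclusion of Conjecture~\ref{con:DEM} for several families, most of which are not toric.

\begin{theoremalpha}\label{thm:positive}
If $a_1,\ldots,a_m\in\{0,a,-a\}$ for some $a\in\ZZ/r$, then $\frac1r(a_1,\ldots,a_m)$ is $e$-Koszul for every $e$. Consequently $A^{(e)}$ is nonstandard Koszul for all $e\gg0$ in each of the following cases:
\begin{enumerate}
\item $A$ is a normal domain of dimension two, such as the section ring of an ample $\mathbb{Q}$-divisor on a smooth curve, or the ring of modular forms for a congruence subgroup;
\item $A$ is regular at its stacky points, and their stabilizers have order at most $3$;
\item $A=\KK[x_1,\ldots,x_4]/(f)$ is regular away from the vertex and $\deg(f)=\sum\deg(x_i)$, as for the weighted K3 hypersurfaces;
\item $A$ is a polynomial ring, in any number of variables, whose weights lie in $\{a,b,a+b\}$ for some $a,b\geq1$.
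\end{enumerate}
\end{theoremalpha}

These results relate to earlier work as follows.
\begin{enumerate}
\item Conjecture~\ref{con:DEM} holds in two variables, for every $e$, by \cite[Proposition~5.3]{HRW98}; see also \cite{CFHMNSS26}. Parts (1) and (4) of Theorem~\ref{thm:positive} both extend this for large $e$.
\item Sufficiently divisible Veronese subrings of $S$ are nonstandard Koszul \cite[\S1]{Bru26}. By Theorem~\ref{thm:main}, it is enough that $e$ be large and divisible by the stabilizer orders.
\item Conca, Herzog, Trung, and Valla showed that a diagonal subalgebra of a standard bigraded algebra is Koszul when both parameters of the diagonal are large \cite{CHTV97}. Blum showed that every diagonal of a bigraded Koszul algebra is Koszul \cite{Blu01}. We follow them in resolving over a bigraded algebra and then passing to a diagonal. Here, however, only one parameter grows, and the bigraded algebra need not be Koszul.
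\end{enumerate}

\begin{example}
For the weights $(1,4,7,9)$ and $e\equiv3\pmod 9$, setting $x_4=1$ turns Bruce's cubic into the relation $(u_1u_2u_3t)^3=(u_1^3t)(u_2^3t)(u_3^3t)$ for the type $\frac19(1,4,7)$. This obstruction is local, which is why it recurs along a residue class. For the weights $(3,4,5)$, the ring $S^{(15)}$ is not nonstandard Koszul \cite[Remark~1.6]{DM25}, but here the obstruction is global. The types $\frac13(1,2)$ and $\frac14(3,1)$ are covered by Theorem~\ref{thm:positive}, and $\frac15(3,4)$ is trivially $e$-Koszul when $5\mid e$. Hence $S^{(e)}$ is nonstandard Koszul for all large multiples $e$ of $5$.
\end{example}

The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main} holds for every $A$ (Proposition~\ref{prop:necessary}). The difficulty in the converse is that Koszulness consists of infinitely many vanishing conditions, and one $e_0$ must serve for all of them. We prove this by bounding, linearly in the order, the torsion that the vertex contributes to $\Tor$. Some hypothesis on the singularities is needed for such a bound.

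\begin{theoremalpha}\label{thm:sharp}
There is an algebra $A$, generated in degrees $1$ and $3$ and with $\Proj A=\mathbb{P}^1$, such that for every positive $e\equiv1\pmod3$ the algebra $A$ is locally $e$-Koszul but $A^{(e)}$ is not nonstandard Koszul.
\end{theoremalpha}

We also show that divisibility of the weights does not rescue Conjecture~\ref{con:DEM} (Proposition~\ref{prop:divisible}). We do not give an explicit $e_0$ or a list of all $e$-Koszul types. Nor do we know whether eventual periodicity holds without a regularity hypothesis.

\section{Diagonal Subalgebras}\label{sec:diagonal}

Let $C$ be a standard graded Koszul algebra with maximal ideal $\mfn$. Complexes of graded $C$-modules are indexed homologically, bounded below, and have finitely generated homology. For such a complex set
\[
\reg M\coloneqq\sup\{b-i \mid \Tor_i^C(M,\KK)_b\neq0\}.
\]
Tensoring minimal free resolutions shows that $\reg(M\Lt_CM')\leq\reg M+\reg M'$. Let $\cD(n,\sigma)$ be the class of complexes $M$ such that
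\[
\reg M\leq\sigma\qquad\text{and}\qquad H_i(M)_b=0\ \text{ whenever } i<n \text{ and } b>i+\sigma.
\]
This class is closed under extensions. If $M\in\cD(n,\sigma)$, then $M[-1]\in\cD(n-1,\sigma+1)$.

\begin{lemma}\label{lem:class}
Let $M\in\cD(n,\sigma)$ and $M'\in\cD(n',\sigma')$. Then $H_n(M)$ is generated in degrees at most $n+\sigma+1$, and $M\Lt_CM'\in\cD(n+n',\sigma+\sigma'+1)$.
\end{lemma}

\begin{proof}
The truncation $\tau_{<n}M$ is a finite iterated extension of complexes $\KK(-b)[i]$ with $b-i\leq\sigma$. Since $C$ is Koszul, $\reg\tau_{<n}M\leq\sigma$, and therefore $\reg\tau_{\geq n}M\leq\sigma+1$. The first claim follows because $\Tor_n^C(\tau_{\geq n}M,\KK)=H_n(M)\otimes_C\KK$.

The same description of $\tau_{<n}M$ shows that $H_i(\tau_{<n}M\Lt_C N)$ lives in degrees at most $i+\sigma+\reg N$ for any $N$. Now $M\Lt_CM'$ is an iterated extension of
\[
\tau_{\geq n}M\Lt_C\tau_{\geq n'}M',\qquad \tau_{\geq n}M\Lt_C\tau_{<n'}M',\qquad \tau_{<n}M\Lt_CM'.
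\]
The first has no homology below $n+n'$. For the other two, $H_i$ lives in degrees at most $i+\sigma+\sigma'+1$.
\end{proof}

Let $T=\bigoplus_{k\geq0}T_k$ be a finitely generated $C$-algebra, graded by order, with $T_0=C$. Assume $T$ has a second $\ZZ$-grading, called degree, extending the grading of $C$. The \emph{diagonal} of $T$ is its degree-zero subring $\Delta=\bigoplus_k(T_k)_0$.

Choose a bigraded resolution $F\to C$ by free $T$-modules of finite rank, with $F_0=T$. Let $B_k$ be the part of $F\otimes_TC$ of order $k$. Thus $B_0=C$ and $H_i(B_k)=\Tor_i^T(C,C)_k$. The basis elements of order at most $k$ span a subcomplex $F^{\leq k}$, and
\begin{equation}\label{eq:filtration}
F^{\leq k}/F^{\leq k-1}\cong T\otimes_CB_k.
\end{equation}

\begin{proposition}[Diagonal Criterion]\label{prop:diagonal}
Let $n\geq1$, and suppose $B_k\in\cD(k,-k-2)$ for $1\leq k<n$. Then
\[
\Tor_i^\Delta(\KK,\KK)_n\cong H_i(B_n)_0\qquad\text{for all } i<n.
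\]
If $B_k\in\cD(k,-k-2)$ for all $k\geq1$, then $\Delta$ is Koszul.
\end{proposition}

\begin{proof}
Let $\Delta\otimes V$ be the minimal free resolution of $\KK$ over $\Delta$. The part $V_m$ of order $m$ lies in homological degrees at most $m$. Extend scalars to obtain $Y=T\otimes V$, and let $Z=T_+\otimes V$. In order $m$ there is an exact sequence of complexes of $C$-modules
\begin{equation}\label{eq:YZ}
0\longrightarrow Z_m\longrightarrow Y_m\longrightarrow C\otimes V_m\longrightarrow0,
\end{equation}
where the last term has zero differential. The degree-zero part of $Y$ is the resolution itself. So for $m\geq1$ the connecting map gives
\begin{equation}\label{eq:connect}
\Tor_i^\Delta(\KK,\KK)_m\cong H_{i-1}(Z_m)_0.
\end{equation}
Since $F_{\geq1}[-1]$ resolves $T_+$, the complex $Z$ is quasi-isomorphic to $F_{\geq1}[-1]\otimes_TY$. By \eqref{eq:filtration} there is an exact triangle
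\begin{equation}\label{eq:triangle}
Z'_m\longrightarrow Z_m\longrightarrow B_m[-1],
\end{equation}
where $Z_m'$ is an iterated extension of the complexes $B_k[-1]\otimes_CY_{m-k}$ with $1\leq k<m$.

We claim that $Y_m\in\cD(m,-m)$ for $0\leq m<n$. This holds for $Y_0=C$. Let $1\leq m\leq n$ and assume the claim for smaller values. For $k<m$ we have $B_k[-1]\in\cD(k-1,-k-1)$, so Lemma~\ref{lem:class} gives $Z'_m\in\cD(m-1,-m)$.

If $m<n$, then $Z_m\in\cD(m-1,-m)$ as well. Hence $H_i(Z_m)_0=0$ for $i<m-1$, and by \eqref{eq:connect} the space $V_m$ is concentrated in homological degree $m$. From \eqref{eq:YZ} we get $\reg Y_m\leq-m$ and $H_i(Y_m)=H_i(Z_m)$ for $i<m-1$. Moreover $H_{m-1}(Y_m)$ is a quotient of $H_{m-1}(Z_m)$, which is generated in degrees at most $0$ by Lemma~\ref{lem:class}. This quotient vanishes in degree $0$, so it lives in negative degrees. This proves the claim.

For $m=n$ we have shown that $H_i(Z'_n)_0=0$ for $i<n-1$. Now \eqref{eq:connect} and \eqref{eq:triangle} give the isomorphism. The last assertion follows by applying it to every $n$.
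\end{proof}

\section{Reduction to a Local Condition}\label{sec:reduction}

Some Veronese subring of $A$ is generated in a single degree. By Backelin's theorem we may therefore fix $\ell$ such that $C\coloneqq A^{(\ell)}$, with degrees divided by $\ell$, is standard graded and Koszul. Then $X=\Proj C$, and every stabilizer order divides $\ell$.

We treat one residue class modulo $\ell$ at a time. Fix a representative $\varepsilon\leq-\ell$ and write $e=\varepsilon+d\ell$. Regard $A$ as $\ZZ/\ell$-graded, and set
\[
\Lambda\coloneqq\Lambda(A,\varepsilon)\qquad\text{and}\qquad T\coloneqq G(A,\varepsilon).
\]
The ring $\Lambda$ is finitely generated, being the degree-zero part of a $\ZZ/\ell$-grading on $A[t]$. So $T$ is finitely generated over $T_0=C$ by elements of order one. Both rings are graded by the exponent $j$ of $t$, and by
\[
\wt(ft^j)\coloneqq\frac{\deg(f)-j\varepsilon}{\ell}
\qquad\text{and}\qquad
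\deg_e(ft^j)\coloneqq\frac{\deg(f)-je}{\ell}=\wt(ft^j)-dj.
\]
We call the first of these the \emph{weight}. On $T$ we have $\wt\geq j\geq k$. Choose $F$ homogeneous for all three gradings, so that the same inequalities hold on $B_k$. Unless we say otherwise, $B_k$ is graded by weight. Since $j\geq k$, for $d\geq0$ we have
\begin{equation}\label{eq:shift}
B_k\in\cD(k,\sigma)\text{ for }\wt\quad\Longrightarrow\quad B_k\in\cD(k,\sigma-dk)\text{ for }\deg_e.
\end{equation}

The sheaf on $X$ associated to $(T,\deg_e)$ is $\cG^e$. It is locally isomorphic to $\cG\coloneqq\cG^{\varepsilon}$. As $\Tor$ localizes, $A$ is locally $e$-Koszul if and only if $H_i(B_k)$ has finite length for all $i<k$.

\begin{lemma}\label{lem:veronese}
For $d\gg0$, the diagonal of $(T,\deg_e)$ is $\gr_\mfm(A^{(e)})$, where $\mfm=A^{(e)}_+$.
\end{lemma}

\begin{proof}
The degree-zero part of $\Lambda$ is $A^{(e)}$, so we must show that $(\Lambda_+^k)_0=\mfm^k$. The inclusion $\supseteq$ is clear. Choose finitely many homogeneous elements of $\Lambda_+$ that generate $\Lambda$ over $C$. For $d\gg0$ they all have $\deg_e\leq0$. The space $(\Lambda_+^k)_0$ is spanned by products of at least $k$ of these generators with linear forms of $C$. In such a product, distribute the linear forms so that each generator is raised to degree zero. The result is a product of at least $k$ elements of $\mfm$.
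\end{proof}

\begin{lemma}\label{lem:linear}
There is a $c\geq0$ with $\reg B_k\leq ck$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Let $P$ be the symmetric algebra of $C_1$. Write $T$ as a quotient of $P[y_1,\ldots,y_s]$ with each $y_i$ of order one, and take a finite bigraded free resolution. Its part of order $k$ is a free resolution of $T_k$ over $P$, so $\reg_PT_k\leq ck$ for all $k\geq1$ and some $c$. Avramov and Eisenbud proved that $\reg_CN\leq\reg_PN$ for every finitely generated graded module $N$ over the Koszul algebra $C$ \cite{AE92}. Hence $\reg T_k\leq ck$.

For $k\geq1$ the part of $F$ of order $k$ is exact. By \eqref{eq:filtration}, $B_k[-1]$ is an iterated extension of the complexes $T_{k-i}\otimes_CB_i$ with $0\leq i<k$. The lemma follows by induction on $k$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $A$ is not locally $\varepsilon$-Koszul, then $A^{(e)}$ is not nonstandard Koszul for any sufficiently large $e\equiv\varepsilon\pmod\ell$.
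\end{proposition}

\begin{proof}
Let $n$ be minimal such that $H_i(B_n)$ has infinite length for some $i<n$. By Lemma~\ref{lem:linear} and minimality, each $B_k$ with $1\leq k<n$ lies in some $\cD(k,\sigma)$. By \eqref{eq:shift}, for $d\gg0$ these lie in $\cD(k,-k-2)$ with respect to $\deg_e$. Some summand of $H_i(B_n)$ with a fixed exponent $j\geq1$ has infinite length, so it is nonzero in weight $dj$ for all $d\gg0$. Proposition~\ref{prop:diagonal} and Lemma~\ref{lem:veronese} now show that $\Tor_i^{\gr_\mfm(A^{(e)})}(\KK,\KK)_n\neq0$.
\end{proof}

For the converse we need to control the length of the torsion. We call a form $\eta\in C$ of positive weight a \emph{uniform annihilator} if, for all $i<k$ and all $b$, the power $\eta^b$ kills the part of $H_i(B_k)$ of weight $b$.

\begin{proposition}\label{prop:sufficient}
If the uniform annihilators have no common zero on $X$, then $A^{(e)}$ is nonstandard Koszul for all sufficiently large $e\equiv\varepsilon\pmod\ell$.
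\end{proposition}

\begin{proof}
Choose uniform annihilators $\eta_1,\ldots,\eta_s$ without a common zero. There is an $N$ such that $\mfn^{Nb}\subseteq(\eta_1^b,\ldots,\eta_s^b)$ for all $b\geq1$. So for $i<k$ the module $H_i(B_k)$ has finite length, and if it is generated in weights at most $g$, then it vanishes in weights above $(N+1)g$.

Iterating this bound over all $i<k$ would lose too much, so we first use local cohomology to handle all but $\delta\coloneqq\dim C$ values of $i$. Choose $c_0\geq0$ so that $H^q_\mfn(C)$ lives in weights at most $c_0-q$ for all $q$. Compute $\RG B_k$ from the minimal free resolution of $B_k$. By Lemma~\ref{lem:linear}, $H_i(\RG B_k)$ lives in weights at most $i+ck+c_0$. On the other hand, $\RG\tau_{<k}B_k\simeq\tau_{<k}B_k$, while $\RG\tau_{\geq k}B_k$ has no homology below $k-\delta$. Hence $H_i(\RG B_k)$ surjects onto $H_i(B_k)$ for $i<k-\delta$, and so
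\[
B_k\in\cD(k-\delta,\,ck+c_0).
\]

Now suppose $B_k\in\cD(n,\sigma)$ with $n<k$ and $\sigma\geq0$. By Lemma~\ref{lem:class}, $H_n(B_k)$ is generated in weights at most $k+\sigma$, and it is zero if $n<0$. By the first paragraph, $B_k\in\cD(n+1,(N+1)(k+\sigma))$. Applying this $\delta$ times gives a constant $c'$ with $B_k\in\cD(k,c'k)$ for all $k\geq1$.

For $d\geq c'+3$, it follows from \eqref{eq:shift} that $B_k\in\cD(k,-k-2)$ with respect to $\deg_e$, for all $k\geq1$. We conclude by Proposition~\ref{prop:diagonal} and Lemma~\ref{lem:veronese}.
\end{proof}

\section{Uniformity at Orbifold Points}

We keep the notation of Section~\ref{sec:reduction}. To produce uniform annihilators, we factor a rescaling of $T$ through a relatively Koszul algebra that has the same affine chart. We write $T_{(h)}$ for the weight-zero part of $T_h$, so that $T_{(h)}=\cG(D_+(h))$.

\begin{lemma}[Comparison]\label{lem:comparison}
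Let $T'$ be a relatively Koszul $\KK$-algebra, bigraded by order and weight, and generated by finitely many elements of positive weight. Let $h\in C$ and $h'\in T'_0$ be homogeneous multiples of elements $h_0\in C$ and $h'_0\in T_0'$ of weight one. If $T_{(h)}\cong T'_{(h')}$ as $\KK$-algebras graded by order, then some uniform annihilator is invertible on $D_+(h)$.
\end{lemma}

\begin{proof}
Identify $T_{(h)}$ with $T'_{(h')}$. For homogeneous $f\in T$ write $\bar f=f/h_0^{\wt f}$, and use the same notation for $T'$. For $N\gg0$ the homomorphism
\[
T\longrightarrow T'_{h'},\qquad f\longmapsto\bar f\,(h')^{N\wt f},
\]
lifts to a homomorphism $\varphi\colon T\to T'$. Indeed, since $T$ is generated in positive weights, a large $N$ clears the denominators of the generators. The finitely many relations then hold modulo $h'$-torsion, and increasing $N$ kills this torsion. The map $\varphi$ preserves order and multiplies weights by $\nu=N\wt h'$. In the same way, for $N'\gg0$ we get $\psi\colon T'\to T$ lifting $f'\mapsto\bar{f'}\,h^{N'\wt f'}$. In $T_h$ we have
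\begin{equation}\label{eq:scaling}
\psi\varphi(f)=\eta^{\wt f}f,\qquad\text{where }\ \eta=h_0^{-1}\,\overline{h'}^{\,N}h^{N'\nu}
\end{equation}
is a homogeneous unit of $C_h$. After increasing $N'$, we may take $\eta$ to be a form of positive weight in $C$. We may also assume that \eqref{eq:scaling} holds in $T$ for a finite set of generators, and hence for all homogeneous $f$.

The endomorphism $\psi\varphi$ is lifted by the semilinear chain map $F\to F$ given by $\xi\mapsto\eta^{\wt\xi}\xi$. So it acts on the weight-$b$ part of $\Tor_i^T(C,C)_k$ as multiplication by $\eta^b$. By functoriality this action factors through $\Tor_i^{T'}(T'_0,T'_0)_k$, which is zero for $i<k$.
\end{proof}

The next lemma is a form of Luna's slice theorem, stated so as to hold in every characteristic.

\begin{lemma}\label{lem:slice}
Let $p$ be a closed point with stabilizer $\mu_r$ and image $x\in X$. There are a neighborhood $U=D_+(h)$ of $x$, with $h$ a multiple of a linear form of $C$, and a $\ZZ/r$-graded ring $R$ with $R_{[0]}=O\coloneqq\cO_X(U)$, such that $\cG(U)\cong G(R,\varepsilon)$.

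If $A$ is regular at $p$ and $Q$ is the polynomial ring of its type, then we can arrange that
\[
O\cong\big(Q_{[0]}[y]/(\Phi)\big)_g\qquad\text{and}\qquad \cG(U)\cong G(Q,\varepsilon)\otimes_{Q_{[0]}}O,
\]
where $\Phi$ is monic in $y$ and $x$ lies over the vertex of $\Spec Q_{[0]}$.
\end{lemma}

\begin{proof}
Choose $h_0\in C_1$ and forms $f_1,f_2\in A$, none vanishing at $p$, with $\deg f_1-\deg f_2=r$. Let $h=h_0(f_1f_2)^\ell$. Then $z=f_1/f_2$ is a unit of degree $r$ in $A_h$, and by moving $p$ in its orbit we may assume $z(p)=1$. The ring $R=A_h/(z-1)$ is $\ZZ/r$-graded, and $(A_h)_n\to R_{[n]}$ is bijective for all $n$. This proves the first assertion.

Suppose $A$ is regular at $p$. The orbit of $p$ has coordinate ring $\KK[z^{\pm1}]$, so $z-1$ is part of a regular system of parameters at $p$. Hence $R$ is regular at the maximal ideal $\mfq$ of $p$, and $\mfq/\mfq^2$ has a basis of degrees $a_1,\ldots,a_m$. Lifting this basis gives a graded map $Q\to R$ that is an isomorphism on completions.

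The ring $R$ is finite over $O$. The ideal $\mfq$ is the only prime over $x$, because for each homogeneous $f\in R$ of nonzero degree the element $f^r\in O$ vanishes at $x$. Thus $\widehat{R}_\mfq=R\otimes_O\widehat{O}_x$, and the analogous statement holds for $Q$ over $Q_{[0]}$. Taking parts of degree zero shows that $Q_{[0]}\to O$ is an isomorphism on completions, so it is \'etale at $x$. It also follows that the map of finite $O$-modules $Q\otimes_{Q_{[0]}}O\to R$ is an isomorphism at $x$.

After replacing $h$ by a multiple, this map is an isomorphism and $O$ is standard \'etale over $Q_{[0]}$, hence of the stated form \cite[Tag 00UE]{Stacks}. Finally, the formation of $G$ commutes with the flat extension $Q_{[0]}\to O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are finitely many classes modulo $\ell$, so we may fix $\varepsilon$. Proposition~\ref{prop:necessary} gives (1)$\Rightarrow$(2).

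At a point with $r=1$, Lemma~\ref{lem:slice} gives $\cG(U)=O[t]$, which is relatively Koszul. At a stacky point, put $G=G(Q,\varepsilon)$. Then
\[
\Tor_i^{\cG_x}(\cO_{X,x},\cO_{X,x})_k\cong\Tor_i^{G}(Q_{[0]},Q_{[0]})_k\otimes_{Q_{[0]}}\cO_{X,x}.
\]
A graded $Q_{[0]}$-module vanishes if it vanishes at the vertex, and $\cO_{X,x}$ is faithfully flat over the local ring of the vertex. Hence (2)$\Leftrightarrow$(3).

Assume (3). By Proposition~\ref{prop:sufficient}, it suffices to apply Lemma~\ref{lem:comparison} on the neighborhood $U$ of each closed point $x$. If $r=1$, take $T'=C[t]$, with $t$ of order and weight one, and take $h'=h$.

If $r>1$, grade $G$ by giving $u_1,\ldots,u_m$ and $t$ weight one. Adjoin a variable $h_0'$ of weight one. Give $y$ a weight so large that the homogenization $\Phi^*$ of $\Phi$ with respect to $h_0'$ is monic in $y$, and let $g^*$ be a homogenization of $g$. Set
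\[
C'=Q_{[0]}[h'_0,y]/(\Phi^*),\qquad T'=G\otimes_{Q_{[0]}}C',\qquad h'=h'_0\,g^*.
\]
The ring $C'$ is free over $Q_{[0]}$, so $T'$ is relatively Koszul. Setting $h'_0=1$ identifies $T'_{(h')}$ with $G\otimes_{Q_{[0]}}O\cong T_{(h)}$. This proves (1). The periodicity follows from the form of (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The affine charts $D_+(x_i)$ cover $\Proj S$. Setting $x_i=1$ identifies $\cG^e(D_+(x_i))$ with the ring $G(Q,e)$ of the type $\frac1{w_i}(w_1,\ldots,\widehat{w_i},\ldots,w_n)$. So the condition in the corollary is condition (2) of Theorem~\ref{thm:main}.
\end{proof}

\section{Koszul Types}

Let $H=\KK[\mathcal Y]/J$, where $\mathcal Y$ is a finite set of variables, each of order $0$ or $1$. Assume $J$ is homogeneous for order and for some positive grading. We call this presentation \emph{almost quadratic} if some initial ideal $\ini(J)$ is generated by products of two variables together with monomials of order at most one.

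\begin{lemma}\label{lem:almost}
An algebra with an almost quadratic presentation is relatively Koszul.
\end{lemma}

\begin{proof}
Let $H'=\KK[\mathcal Y]/\ini(J)$. We claim that if $\mfa\subseteq H'$ is generated by monomials of order at most one, then $\Tor_i^{H'}(H'/\mfa,\KK)$ lives in orders at most $i$. This is clear if $i=0$ or $\mfa=0$. Otherwise write $\mfa=\mfa'+(\mu)$, where $\mfa'$ has fewer generators. The ideal $\mfa':\mu$ is generated by the monomials $\mu'/\gcd(\mu',\mu)$, where $\mu'$ is a generator of $\mfa'$, or a generator of $\ini(J)$ not coprime to $\mu$. All of these have order at most one. The claim follows from the exact sequence
\[
0\longrightarrow H'/(\mfa':\mu)\xrightarrow{\ \mu\ }H'/\mfa'\longrightarrow H'/\mfa\longrightarrow0,
\]
by induction on $i$ and then on the number of generators.

Take $\mfa$ to be the maximal ideal. The graded Betti numbers of $\KK$ can only increase under Gr\"obner degeneration, so $\Tor_i^H(\KK,\KK)_k=0$ for $k>i$. Finally,
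\[
\KK\Lt_H\KK\simeq\KK\Lt_{H_0}(H_0\Lt_HH_0)\Lt_{H_0}\KK.
\]
By the graded Nakayama lemma, in each order the lowest nonzero homology of $\KK\Lt_H\KK$ and of $H_0\Lt_HH_0$ occurs in the same homological degree.
\end{proof}

\begin{lemma}\label{lem:duval}
Let $Q=\KK[x,y]$ be the ring of the type $\frac1r(1,-1)$, and let $0<e<r$. Then $G(Q,e)$ has an almost quadratic presentation whose generators are classes of monomials.
\end{lemma}

\begin{proof}
Let $L=\{(\gamma,j)\in\ZZ^2\mid\gamma\equiv je \pmod r\}$ and $z=xy$. For $v=(\gamma,j)\in L$ with $j\geq0$, put $m_v=x^\gamma t^j$ if $\gamma\geq0$ and $m_v=y^{-\gamma}t^j$ if $\gamma\leq0$. Each monomial of $\Lambda=\Lambda(Q,e)$ is uniquely of the form $z^qm_v$ with $q\geq0$. Set
\[
v_0=(r,0),\qquad w_0=(-r,0),\qquad v_1=(e,1),\qquad w_1=(e-r,1).
\]
We run the Euclidean algorithm, starting from $(v,w)=(v_1,w_1)$. Form $u=v+w$, and call $v$ and $w$ the \emph{parents} of $u$. Replace $v$ by $u$ if $\gamma(u)>0$, replace $w$ by $u$ if $\gamma(u)<0$, and stop if $\gamma(u)=0$. This constructs vectors $u_1,\ldots,u_s$ with $2=j(u_1)<\cdots<j(u_s)$. Each pair $(v,w)$ is a basis of $L$, and
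\[
m_vm_w=z^{q_u}m_u,\qquad\text{where } q_u=\min\{\gamma(v),-\gamma(w)\}.
\]
List the vectors having $\gamma\geq0$ in order, from $v_0$ to $u_s$. Consecutive pairs are bases of $L$, and their cones cover the quadrant $\gamma,j\geq0$. The same holds for $\gamma\leq0$. So $\Lambda$ is generated by $z$ and the monomials attached to $v_0,w_0,v_1,w_1,u_1,\ldots,u_s$.

Present $G(Q,e)$ by corresponding variables, with ideal of relations $J$. Here $Z,Y_{v_0},Y_{w_0}$ have order zero and the others have order one. Use the lexicographic term order with
\[
Z<Y_{w_1}<Y_{v_1}<Y_{w_0}<Y_{v_0}<Y_{u_1}<\cdots<Y_{u_s}.
\]
Let $I$ be generated by the following monomials:
\begin{enumerate}
\item $Y_{v_0}Y_{w_0}$, $Y_{v_0}Y_{w_1}$, and $Y_{w_0}Y_{v_1}$;
\item $Z^{q_u}Y_u$, for $u\in\{u_1,\ldots,u_s\}$;
\item $Y_{u'}Y_u$, for $u\in\{u_1,\ldots,u_s\}$ and $Y_{u'}<Y_u$ with $u'$ not a parent of $u$.
\end{enumerate}
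We will show that $I=\ini(J)$.

The monomials in (1) equal $Z^r$, $Z^{r-e}Y_{v_1}$, and $Z^eY_{w_1}$ modulo $J$. Those in (2) lie in $J$, since $m_vm_w\in\Lambda_+^2$. For (3), let $v,w$ be the parents of $u$, and assume by symmetry that $\gamma(u')>0$. As $u'$ precedes $v$, we have $j(u')<j(v)$ and $\gamma(u')\geq-\gamma(w)$. Therefore
\[
m_{u'}m_u=z^q\,m_{u'+w}\,m_v\qquad\text{with } q\geq0 \text{ and } 1\leq j(u'+w)<j(u).
\]
The right side is the image of a monomial of order at least two in variables smaller than $Y_u$. So modulo $J$, the product $Y_{u'}Y_u$ is zero or equals a smaller monomial. Thus $I\subseteq\ini(J)$.

The monomials outside $I$ therefore span $G(Q,e)$, which has a basis indexed by the monomials of $\Lambda$. It remains to show that they have distinct images in $\Lambda$. Suppose two coprime monomials outside $I$ have the same image.

If no $Y_{u_i}$ occurs, then apart from $Z$ each is supported on $\{v_0,v_1\}$, $\{v_1,w_1\}$, or $\{w_1,w_0\}$. These pairs span the cones of a fan, so the monomials are equal.

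Otherwise let $Y_u$ be the largest variable that occurs, and let $v,w$ be the parents of $u$. Every monomial of $\Lambda$ is uniquely a Laurent monomial in $m_v,m_w,z$. Let $\lambda$ denote its exponent of $z$ in this expression. The monomial containing $Y_u$ is $Z^qY_v^aY_w^bY_u^c$ with $q<q_u$ and $c\geq1$, so it has $\lambda=q-cq_u<0$. Running the algorithm backwards shows that every earlier vector $u'$ with $\gamma(u')>0$ equals $a'v-b'w$ for some $a',b'\geq0$. Then $m_{u'}m_w^{b'}$ is $m_v^{a'}$ times a nonnegative power of $z$, so $\lambda(m_{u'})\geq0$. The same holds when $\gamma(u')<0$. Hence the other monomial has $\lambda\geq0$, a contradiction.
\end{proof}

To pass to more variables we use the standard sorting argument; compare \cite[Chapter~14]{Stu96}.

\begin{lemma}\label{lem:sorting}
Let $H=\KK[\mathcal Y]/J$ be almost quadratic. Suppose each $y\in\mathcal Y$ has a further degree $n(y)\geq0$ for which $J$ is homogeneous, and let $H^n$ be the graded pieces. If $P$ is a standard graded polynomial ring, then $\bigoplus_nH^n\otimes P_n$ is almost quadratic, with generators $y\otimes\mu$ for the monomials $\mu\in P_{n(y)}$.
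\end{lemma}

\begin{proof}
Write monomials of $P$ as nondecreasing words, fix a total order on $\mathcal Y$, and order the new variables $(y,\mu)$ lexicographically. Compare monomials in the new variables first by their images in $\KK[\mathcal Y]$, and break ties reverse lexicographically.

Call a product of variables $(y_1,\mu_1)\leq\cdots\leq(y_l,\mu_l)$ \emph{sorted} if the word $\mu_1\cdots\mu_l$ is nondecreasing. There is exactly one sorted monomial with given compatible images in $\KK[\mathcal Y]$ and $P$. An unsorted monomial has two factors with letters out of order. Swapping these letters gives a smaller quadric with the same images, so the product of the two factors lies in the initial ideal. So does every monomial whose image in $\KK[\mathcal Y]$ is a generator of $\ini(J)$, as one sees by lifting the corresponding element of $J$.

A monomial divisible by none of these is sorted and has image outside $\ini(J)$. Such monomials map to a basis of $\bigoplus_nH^n\otimes P_n$. Hence we have found generators of the initial ideal, and they have the required form.
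\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Variables of degree zero only adjoin polynomial variables to $G(Q,e)$, so we discard them. Let $j_0$ be the least positive integer with $j_0e\in\ZZ a\subseteq\ZZ/r$. Only multiples of $j_0$ occur as exponents of $t$ in $\Lambda$. Replacing $t^{j_0}$ by $t$ and $\ZZ/r$ by $\ZZ a$, we may assume that $a=1$ and $0\leq e<r$. If $e=0$, then $G(Q,e)=Q_{[0]}[t]$ is relatively Koszul.

Otherwise write $Q=P\otimes P'$, where the variables of $P$ have degree $1$ and those of $P'$ have degree $-1$. Send the former to $x$ and the latter to $y$. Every factorization of the image of a monomial lifts to a factorization of that monomial, so this map preserves the order of monomials. Hence
\[
G(Q,e)=\bigoplus_{\alpha,\beta}G(\KK[x,y],e)^{\alpha,\beta}\otimes P_\alpha\otimes P'_\beta,
\]
where $\alpha$ and $\beta$ are the exponents of $x$ and $y$. This ring is almost quadratic by Lemma~\ref{lem:duval} and two applications of Lemma~\ref{lem:sorting}. It is relatively Koszul by Lemma~\ref{lem:almost}.

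We now check the four cases using Theorem~\ref{thm:main}. In (1), $A$ is regular away from the vertex and every type has $m=1$. In (2), $\ZZ/r=\{0,1,-1\}$. In (3), $m=2$ and the degrees on the cotangent space sum to $\sum\deg(x_i)-\deg(f)=0$, so $a_2=-a_1$. In (4), the set $\{a,b,a+b\}$ reduces to $\{0,b\}$ modulo $a$, to $\{0,a\}$ modulo $b$, and to $\{0,a,-a\}$ modulo $a+b$, so Corollary~\ref{cor:poly} applies.
\end{proof}

\section{Two Counterexamples}

Bruce observed that cubic obstructions among monomials of degree $e$ cannot occur when each weight divides the next, as in the divisible weighted projective spaces of \cite{BR26}. The argument of \cite[Lemma~2.1]{Bru26} does apply to such weights if one allows generators of higher degree.

\begin{proposition}\label{prop:divisible}
Let $S$ be a positively graded polynomial ring having variables $x,y,z$ of degrees $1,14,154$, and possibly others. If $e>0$ and $e\equiv33\pmod{154}$, then $S^{(e)}$ is not nonstandard Koszul. In particular, Conjecture~\ref{con:DEM} fails for the divisible weights $(1,1,14,154)$.
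\end{proposition}

\begin{proof}
Write $e=33+154s$. The monomials
\[
f=x^2y^3z^{6s+1},\qquad g_1=x^5y^2z^s,\qquad g_2=xy^7z^{3s},\qquad g_3=z^{14s+3}
\]
have degrees $6e,e,3e,14e$, and $f^3=g_1g_2g_3$.

Suppose $x^\alpha y^\beta z^\gamma$ divides $f^2$ and has degree $je$ with $1\leq j\leq11$. Then $\alpha\leq4$, $\beta\leq6$, and $\alpha+14\beta\equiv33j\pmod{154}$. Reducing modulo $14$ leaves $(j,\alpha)=(3,1)$, $(6,2)$, or $(9,3)$. These force $\beta\equiv7$, $3$, or $10\pmod{11}$, respectively. So $j=6$ and the divisor is $f$.

Present $\gr_\mfm(S^{(e)})$ minimally by variables $Y_g$, one for each indecomposable monomial $g$. We have shown that $f$ is indecomposable and that $f\cdot f$ is the only nontrivial factorization of $f^2$. Hence no quadratic relation involves $Y_f^2$. If $f^3\in\mfm^4$, then $Y_f^3$ is a relation. Otherwise the $g_i$ are indecomposable and $Y_f^3-Y_{g_1}Y_{g_2}Y_{g_3}$ is a relation. In both cases a cubic relation involves $Y_f^3$, so the relations are not generated by quadrics.
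\end{proof}

For Theorem~\ref{thm:sharp} we build a family of Koszul algebras over $\mathbb{P}^1$ whose torsion at the vertex grows exponentially with the order. The growth comes from a binary counter. The idea of encoding a computation in a resolution goes back to Anick \cite{Ani85}.

A \emph{configuration of length $n$} is a string $wqw'$, where $q\in\{\mathsf R,\mathsf L\}$ is a state, $w$ is a word in the letters $\ast,\#$, and $w'$ is a word in the letters $0,1$, with $n$ letters in total. The four rewriting rules
\[
\mathsf R1\to\ast\mathsf R,\qquad \mathsf R0\to\mathsf L1,\qquad \ast\mathsf L\to\mathsf L0,\qquad \#\mathsf L\to\#\mathsf R
\]
make these configurations the vertices of a directed graph. Each of the eight pairs consisting of a state and an adjacent letter occurs exactly once as a side of a rule.

\begin{lemma}\label{lem:counter}
For $n\geq1$ this graph is a disjoint union of directed paths, one of which has at least $2^{n-1}-1$ edges.
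\end{lemma}

\begin{proof}
By inspection, each vertex has at most one incoming and one outgoing edge. Each move acts on one of the $n$ letter positions. Suppose there is a cycle, and consider the rightmost position on which it acts. After the first or fourth rule, the next move acts one position further right. So this position undergoes only the changes $0\mapsto1$ and $\ast\mapsto0$, and it never regains its letter, a contradiction.

Finally, the rules carry $\#\mathsf R1^i0w'$ to $\#\mathsf R0^i1w'$. Hence the path through $\#\mathsf R0^{n-1}$ visits $\#\mathsf Rw'$ for all $2^{n-1}$ binary words $w'$ of length $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $C=\KK[s_1,s_2]$ and
\[
E=\KK[y_\ast,y_\#]/(y_\ast,y_\#)^2\otimes\KK[y_0,y_1]/(y_0,y_1)^2.
\]
Define a $C\otimes E$-module $M=M_0\oplus M_1$, graded by order, by
\[
M_0=Cm_{\mathsf R}\oplus Cm_{\mathsf L}\qquad\text{and}\qquad M_1=\bigoplus_\rho(s_1,s_2)\,\rho,
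\]
where $\rho$ runs over the four rules. For a letter $\lambda$ and a state $q$, set $y_\lambda m_q=s_1\rho$ if this pair is the left side of $\rho$, and $y_\lambda m_q=s_2\rho$ if it is the right side. Set $E_+M_1=0$. Let $A=(C\otimes E)\ltimes M$ be the trivial extension, with $\deg(s_i)=3$ and $\deg(y_\lambda)=\deg(m_q)=1$. These elements generate $A$, and $\Proj A=\Proj C=\mathbb{P}^1$.

The algebra $E$ is Koszul, and its minimal resolution $E\otimes W$ of $\KK$ is the tensor product of the resolutions over its two factors. So $W_n$ has a basis of pairs of words $(w,w')$ of total length $n$, and the differential removes the last letter of $w$ or the first letter of $w'$. In order $n\geq1$, the complex $M\otimes W$ has two terms,
\begin{equation}\label{eq:pencil}
\partial_n\colon M_0\otimes W_n\longrightarrow M_1\otimes W_{n-1},
\end{equation}
in homological degrees $n$ and $n-1$. The symbols $m_q\otimes(w,w')$ are the vertices of our graph, and the symbols $\rho\otimes(w,w')$ are its edges. Up to signs, $\partial_n$ sends a vertex to $s_1$ times its outgoing edge plus $s_2$ times its incoming edge. By Lemma~\ref{lem:counter}, $\partial_n$ is a direct sum of bidiagonal blocks, a path with $N$ edges giving a block of size $N\times(N+1)$.

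We use Gulliksen's formula for the Poincar\'e series of a trivial extension \cite{Gul72}. It implies the following for a Koszul algebra $E'$ and a graded module $M'$ generated in degree zero: the algebra $E'\ltimes M'(-1)$ is Koszul if and only if $M'$ has a linear resolution. Fix $e=3d+1$ with $d\geq0$.

We first show that $A$ is locally $e$-Koszul. For the $\ZZ/3$-grading we have $A_{[0]}=C$, $A_{[2]}=A_{[1]}^2$, and $A_{[1]}^3=0$. Hence $G(A,e)=A[\tau]$, where $\tau=t^3$ and $A_{[1]}$ have order one. The associated sheaf is locally free over $\mathbb{P}^1$ in each order. Its fiber at $s=[s_1:s_2]$ is $(E\ltimes M(s))[\tau]$, where $M(s)$ is the fiber of $M$. Each bidiagonal block is surjective at $s$, so $M(s)$ has a linear resolution over $E$. Thus every fiber is Koszul. By flatness and Nakayama's lemma, every stalk is relatively Koszul.

Now suppose $A^{(e)}$ is nonstandard Koszul. The subalgebra $\KK[A_e]$ is a retract of $\gr_\mfm(A^{(e)})$, so it is Koszul. It is the trivial extension of the Segre product $E'=\bigoplus_kC_{dk}\otimes E_k$ by the module
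\[
M'=C_dm_{\mathsf R}\oplus C_dm_{\mathsf L}\oplus M'_1,\qquad M'_1=\bigoplus_\rho C_{2d+1}\,\rho.
\]
So $E'$ is Koszul, being a further retract, and $M'$ has a linear resolution over it. In particular, the source of the natural map
\[
\Tor_{n-1}^{E'}(M',\KK)_n\longrightarrow\Tor_{n-1}^{C\otimes E}(M,C)_n=\coker\partial_n
\]
is zero for all $n\geq1$.

We compute this map with bar complexes. Identify $W_{n-1}$ with the tensors in $E_1^{\otimes(n-1)}$ that are killed by multiplying any two adjacent factors. Given $\omega\in W_{n-1}$ and $f_1,\ldots,f_{n-1}\in C_d$, multiplying the $i$-th factor of $\omega$ by $f_i$ gives a tensor $\omega'\in(E'_1)^{\otimes(n-1)}$ with the same property. For $\mu\in M'_1$ the chain $\mu\otimes\omega'$ is a cycle, because $E'_+\mu=0$. Its image is the class of $f_1\cdots f_{n-1}\mu\otimes\omega$.

These elements span all combinations of edges with coefficients in $C_D$, where $D=(n+1)d+1$. Hence each block of \eqref{eq:pencil} gives a surjection $C_{D-1}^{N+1}\to C_D^N$. Comparing dimensions yields $(N+1)D\geq N(D+1)$, that is, $N\leq D$. By Lemma~\ref{lem:counter}, it follows that $2^{n-1}-1\leq(n+1)d+1$ for all $n$. This is false for large $n$.
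\end{proof}

\end{document}
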